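# Short proofs of the affine chord Sobolev inequalities and their equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Baêta and Cai [1], in full generality and with all their equality statements. The two affine chord Sobolev inequalities follow together from the Riesz rearrangement inequality and one tangent-line estimate. Their extremals are identified by a moment recursion, without Burchard's theorem. The extremals of the reverse inclusions for radial mean bodies of $s$-concave functions are found by elementary convexity, without the equality case of the Borell–Brascamp–Lieb inequality.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$, let $\omega=\omega_n$ be its volume, and let $\nu$ be the uniform probability measure on $S^{n-1}$. For measurable $f\ge0$ and $\alpha>0$, put
$$g_f(z)=\int_{\mathbb R^n}\min\{f(x),f(x+z)\}\,dx,\qquad I_f(z)=\int_0^\infty r^{\alpha-1}g_f(rz)\,dr .$$
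The affine and Euclidean chord energies are
$$\mathcal A(f)=n\omega^{\frac{n-\alpha}{n}}\Big(\frac1n\int_{S^{n-1}}I_f(u)^{n/\alpha}du\Big)^{\alpha/n}=n\omega\,\|I_f\|_{L^{n/\alpha}(\nu)},$$
$$\mathcal E(f)=\iint\frac{\min\{f(x),f(y)\}}{|x-y|^{n-\alpha}}\,dx\,dy=n\omega\,\|I_f\|_{L^1(\nu)}.$$
We identify sets with their indicator functions, so $g_E(z)=|E\cap(E+z)|$. Set
$$p=1+\frac\alpha n,\qquad \sigma_{n,\alpha}=\frac{\mathcal A(B)}{\omega^{p}}=\frac{n2^\alpha\pi^{\frac{n-\alpha-1}{2}}\Gamma(\frac{\alpha+1}2)\Gamma(\frac n2+1)^{\alpha/n}}{\alpha\,\Gamma(\frac{n+\alpha}2+1)}.$$
The closed form follows from (1) below by a beta integral, and agrees with [2]. (The factor $\Gamma(\frac{n+\alpha+1}2)$ in the denominator in [1] is a misprint.)

**Theorem 1.** *Let $0<\alpha<n$ and $0\le f\in L^{n/(n+\alpha)}(\mathbb R^n)$. Then*
$$\sigma_{n,\alpha}\|f\|_{\frac n{n+\alpha}}\ \ge\ \mathcal A(f)\ \ge\ \mathcal E(f).$$

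**Theorem 2.** *Let $\alpha>n$ and let $0\le f\in L^1(\mathbb R^n)\cap L^\infty(\mathbb R^n)$ be non-zero. Then*
$$\sigma_{n,\alpha}\|f\|_1^{\frac{n+\alpha}n}\|f\|_\infty^{-\frac\alpha n}\ \le\ \mathcal A(f)\ \le\ \mathcal E(f).$$

*In both theorems, the first inequality is an equality if and only if $f$ is almost everywhere a constant multiple of the indicator of an ellipsoid. The second is an equality if $f$ is radially symmetric.*

For the third theorem, let $s>0$ and let $f\ge0$ be non-zero, integrable and $s$-concave with compact support $K$. Thus $f^s$ is concave on the convex body $K$. Put
$$m=n+\frac1s,\qquad c_\alpha=\Big(m\int_0^1r^\alpha(1-r)^{m-1}dr\Big)^{-1/\alpha}\quad(\alpha>-1),$$
with $c_0$ defined by continuity. The radial mean bodies $R_\alpha f$ and the polar projection body $\Pi^*f$ are recalled in Section 4. By definition, $R_\infty f=K-K$.

**Theorem 3.** *For $-1<\alpha<\beta<\infty$,*
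$$R_\infty f\subset c_\beta R_\beta f\subset c_\alpha R_\alpha f\subset m\|f\|_1\Pi^*f .$$
*If $f$ is upper semicontinuous, then equality in any one inclusion is equivalent to equality in all of them. It holds if and only if*
$$f(x)=\|f\|_\infty\,(1-\|x-x_0\|_{\triangle-x_0})_+^{1/s}$$
*for a simplex $\triangle$ and a point $x_0\in\triangle$.*

### Previous proofs

These are Theorems 1–3 of Baêta and Cai [1]. The proofs there are the only complete ones known to me.

Their proofs of Theorems 1 and 2 follow the method of Haddad and Ludwig [9, 10], who obtained the case of convex bodies. For each range of $\alpha$ separately, they prove an anisotropic rearrangement inequality and apply the dual mixed volume inequality. They then invoke the Euclidean chord Sobolev inequalities of [2]. The equality cases rest on Burchard's classification of equality in the Riesz inequality [4].

Theorem 3 extends a theorem of Gardner and Zhang [8]. As noted in [1], its inclusions were also obtained by Langharst, Marín Sola and Ulivelli [12]. The proof of the equality case in [1] has three ingredients: the equality case of the Borell–Brascamp–Lieb inequality [3], the Rogers–Shephard characterization of simplices [17], and an analysis of the tangent planes of $f^s$ in barycentric coordinates.

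### What is new

The statements are not new. The contribution is in the proofs.

1. One tangent-line estimate treats $\alpha<n$ and $\alpha>n$ together. It replaces the anisotropic rearrangement lemmas, the dual mixed volumes and the truncation argument of [1]. The inequalities of [2] become consequences instead of inputs.
2. Equality in that estimate determines the form of $g_E$. The Brunn–Minkowski theorem and a moment recursion then show that $E$ is an ellipsoid. No equality case of a rearrangement inequality is used.
3. One identity between convex bodies, (10) below, replaces all three ingredients of the equality case of Theorem 3.

No result of [1], [2], [8], [9] or [10] is used.

### Tools

Besides basic real analysis, including the inequalities of Jensen and Minkowski, we use three textbook results.

* **Riesz's inequality** [13, Theorem 3.7]. If $E,F$ have finite measure and $E^\star,F^\star$ are the centered balls of the same volumes, then $\int_Fg_E\le\int_{F^\star}g_{E^\star}$.
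* **Brunn–Minkowski** [18, Theorem 7.1.1]. A convex body $C$ satisfies $|C-C|\ge2^n|C|$, with equality only if $C$ is centrally symmetric.
* **Borell–Brascamp–Lieb** [7, §§10–11]. If $s>0$ and $F(x,r)$ is $s$-concave with compact convex support in $\mathbb R^n\times\mathbb R$, then $r\mapsto(\int F(x,r)\,dx)^{1/(n+1/s)}$ is concave on its support.

## 2. The inequality for sets

Let $\alpha>0$ with $\alpha\ne n$.

**Proposition 4.** *Let $0<|E|<\infty$. Then $\mathcal A(E)\le\sigma_{n,\alpha}|E|^p$ if $\alpha<n$, and the reverse inequality holds if $\alpha>n$. Equality holds if and only if $E$ is an ellipsoid up to a null set.*

By polar coordinates, $\mathcal A(E)$ is a constant times $|\{z:I_E(z)\ge1\}|^{\alpha/n}$. The function $I_E$ is homogeneous of degree $-\alpha$, and $I_{LE+x}=|\det L|\,I_E\circ L^{-1}$ for $L\in GL(n)$. Hence $\mathcal A(LE+x)=|\det L|^p\mathcal A(E)$. So ellipsoids give equality, and we may assume $|E|=\omega$.

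The function $g_E$ is even and continuous, with $g_E(0)=\omega$ and $\int g_E=\omega^2$. Also $g_E(z)<\omega$ for $z\ne0$, since a set of finite positive measure cannot be periodic. For the ball, $g_B(z)=\varphi(|z|)$, where
$$\varphi(r)=\omega_{n-1}\int_r^2(1-t^2/4)^{\frac{n-1}2}dt\quad(0\le r\le2),\qquad \varphi(r)=0\quad(r\ge2).\tag{1}$$
Let $\psi:[0,\omega]\to[0,2]$ be the decreasing inverse of $\varphi|_{[0,2]}$.

### 2.1. The tangent-line estimate

Let $\varepsilon=\operatorname{sign}(n-\alpha)$ and define
$$\Phi(x)=\varepsilon\int_0^x\psi(t)^{\alpha-n}dt\qquad(0\le x<\omega).$$
For either sign, $r\mapsto\varepsilon r^{\alpha-n}$ is strictly decreasing, so $\Phi$ is strictly convex. Hence, for all $r>0$ and $0\le x<\omega$,
$$\Phi(x)-\Phi(\varphi(r))\ \ge\ \varepsilon r^{\alpha-n}\,(x-\varphi(r)),\quad\text{with equality only if }x=\varphi(r).\tag{2}$$
For $r\le2$ this is the tangent-line inequality at $\varphi(r)$. For $r>2$ it holds because $\varphi(r)=0$ and $\varepsilon r^{\alpha-n}<\Phi'(0)$.

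Since $|\{g_B>t\}|=\omega\psi(t)^n$, the number
$$J:=\int_{\mathbb R^n}\Phi(g_B)=\varepsilon\omega\int_0^\omega\psi(t)^\alpha dt$$
is finite and has sign $\varepsilon$. We now bound $\int\Phi(g_E)$ from both sides.

*Upper bound.* This is a known form of Riesz's inequality; compare [6, 11]. For $t>0$ and $F=\{g_E>t\}$,
$$\int(g_E-t)_+=\int_F(g_E-t)\le\int_{F^\star}(g_B-t)\le\int(g_B-t)_+ .$$
We have $\Phi(x)=\Phi'(0)x+\int_0^\omega(x-t)_+\,d\Phi'(t)$ and $\int g_E=\int g_B$. Therefore $\Phi(g_E)$ is integrable and
$$\int\Phi(g_E)\le J.\tag{3}$$

*Lower bound.* The function $I_B$ is constant on the sphere. Put
$$\lambda(u)=\big(I_E(u)/I_B\big)^{1/\alpha}>0,\qquad V=\int\lambda^n\,d\nu=\big(\mathcal A(E)/\mathcal A(B)\big)^{n/\alpha}.$$
We may assume that $\lambda$ is finite almost everywhere. For $\alpha<n$ this follows from $I_E(u)\le\omega/\alpha+\int_0^\infty r^{n-1}g_E(ru)\,dr$. For $\alpha>n$, if it fails then $\mathcal A(E)=\infty$ and the claimed inequality is strict.

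The definition of $\lambda(u)$ says that
$$\int_0^\infty r^{\alpha-1}\big[g_E(ru)-\varphi(r/\lambda(u))\big]\,dr=0.\tag{4}$$
Apply (2) with $x=g_E(ru)$ and with $r/\lambda(u)$ in place of $r$, and integrate against $r^{n-1}dr$. The right side integrates to zero by (4). Thus
$$\int_0^\infty\Phi(g_E(ru))\,r^{n-1}dr\ \ge\ \lambda(u)^n\int_0^\infty\Phi(\varphi(r))\,r^{n-1}dr .$$
Integrating over the sphere and using (3), we get
$$VJ\ \le\ \int\Phi(g_E)\ \le\ J.$$
So $V\le1$ if $\alpha<n$, and $V\ge1$ if $\alpha>n$. These are the two inequalities of Proposition 4.

### 2.2. Equality

Suppose $V=1$. Then (2) was an equality for almost every $(r,u)$. By continuity in $r$, for almost every $u$,
$$g_E(ru)=\varphi(r/\lambda(u))\qquad\text{for all }r>0.$$

*Step 1: $g_E$ is a function of a norm.* Choose $\delta>0$ with $g_E>0$ on $\delta S^{n-1}$. The function $N(u)=\psi(g_E(\delta u))/\delta$ is positive, even and continuous on the sphere, and it equals $1/\lambda$ almost everywhere. Extend it $1$-homogeneously to $\mathbb R^n$. By continuity,
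$$g_E(z)=\varphi(N(z))\qquad\text{for all }z.\tag{5}$$
The function $\omega-g_E(z)=\frac12\|1_E-1_{E+z}\|_1$ is subadditive in $z$. By (1) and (5), so is
$$N(z)=\lim_{t\to0^+}\frac{\omega-g_E(tz)}{\omega_{n-1}t}.$$
Thus $N$ is a norm. Its unit ball $K$ has volume $\omega V=\omega$.

*Step 2: $E$ is a translate of $K$.* If $x,y$ are density points of $E$, then $g_E(x-y)>0$, so $N(x-y)<2$. Hence the closed convex hull $C$ of the density points is a convex body with $C-C\subset2K$. By Brunn–Minkowski,
$$2^n\omega=2^n|E|\le2^n|C|\le|C-C|\le|2K|=2^n\omega .$$
So $E=C$ up to a null set, $C$ is centrally symmetric, and $C-C=2K$. It follows that $C$ is a translate of $K$, and (5) becomes $g_K=\varphi\circ N$.

*Step 3: $K$ is an ellipsoid.* For $\theta\ne0$ let $M_k(\theta)=\int_K\langle x,\theta\rangle^{2k}dx$. We compute $\int\langle z,\theta\rangle^{2k}g_K(z)\,dz$ in two ways.

Since $\{g_K>t\}=\psi(t)\operatorname{int}K$, the integral equals $b_kM_k$, where $b_k=\int_0^\omega\psi(t)^{n+2k}dt$ does not depend on $\theta$. Since $K=-K$, it also equals
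$$\int_K\int_K\langle x-y,\theta\rangle^{2k}dx\,dy=\sum_{j=0}^k\binom{2k}{2j}M_jM_{k-j}.$$
As $M_0=\omega$, we obtain
$$(b_k-2\omega)\,M_k=\sum_{j=1}^{k-1}\binom{2k}{2j}M_jM_{k-j}\qquad(k\ge2).$$
The right side is positive, so $b_k>2\omega$. By induction, $M_k(\theta)=a_kM_1(\theta)^k$ with $a_k$ independent of $\theta$. Therefore the support function
$$\max_{x\in K}\langle x,\theta\rangle=\lim_{k\to\infty}M_k(\theta)^{1/(2k)}$$
is a constant multiple of $\sqrt{M_1(\theta)}$. Since $M_1$ is a positive definite quadratic form, $K$ is an ellipsoid. This proves Proposition 4. ∎

The conclusion of Step 3 is a special case of a theorem of Meyer, Reisner and Schmuckenschläger [14]. The recursion is in the spirit of Pólya's characterization of the Gaussian [16].

## 3. Proof of Theorems 1 and 2

The inequalities between $\mathcal A$ and $\mathcal E$ are Jensen's inequality for the $L^{n/\alpha}(\nu)$ and $L^1(\nu)$ means of $I_f$. If $f$ is radial, then $I_f$ is constant on the sphere and equality holds.

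For the other inequalities let $E_t=\{f>t\}$, which has finite measure for $t>0$. The layer-cake formula gives $I_f=\int_0^\infty I_{E_t}\,dt$. The elementary estimates of $\int|E_t|^pdt$ below are those of [2].

**The case $\alpha<n$.** By Minkowski's integral inequality in $L^{n/\alpha}(\nu)$ and Proposition 4,
$$\mathcal A(f)\le\int_0^\infty\mathcal A(E_t)\,dt\le\sigma_{n,\alpha}\int_0^\infty|E_t|^pdt\le\sigma_{n,\alpha}\Big(\int f^{1/p}\Big)^p=\sigma_{n,\alpha}\|f\|_{\frac n{n+\alpha}}.$$
The last inequality is Minkowski's inequality in $L^p(dt)$, applied to $|E_t|=\int1_{(0,f(x))}(t)\,dx$. Equality in it forces the functions $1_{(0,f(x))}$ to be multiples of a single function for almost every $x$. That is, $f=c1_E$.

**The case $\alpha>n$.** Now $n/\alpha<1$, so Minkowski's inequality for non-negative functions is reversed. With $M=\|f\|_\infty$,
$$\mathcal A(f)\ge\int_0^M\mathcal A(E_t)\,dt\ge\sigma_{n,\alpha}\int_0^M|E_t|^pdt\ge\sigma_{n,\alpha}M^{1-p}\|f\|_1^p .$$
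The last inequality is Jensen's. Equality in it forces $|E_t|$ to be constant on $(0,M)$, so again $f=c1_E$.

In both cases, for $f=c1_E$ the equality statement is that of Proposition 4. ∎

## 4. Proof of Theorem 3

From now on $K=\operatorname{supp}f$, and $\|\cdot\|$ is the norm with unit ball $K-K$. Replacing $f$ by its upper semicontinuous hull changes it only on $\partial K$ and changes none of the bodies. So we assume that $f$ is upper semicontinuous.

### 4.1. Definitions

Fix $u\in S^{n-1}$. Choose $(x,t)$ uniformly from $\{0<t\le f(x)\}$, and let $T=\max\{r:f(x+ru)\ge t\}$. The level-set definition of $R_\gamma f$ in [1] reads
$$\rho_{R_\gamma f}(u)=(\mathbb E\,T^\gamma)^{1/\gamma}\qquad(\gamma>-1),$$
with the geometric mean at $\gamma=0$. The tail of $T$ is the continuous function
$$G(r):=\mathbb P(T\ge r)=g_f(ru)/\|f\|_1 .$$

The function $f$ is bounded and its superlevel sets are convex subsets of $K$. So it has bounded variation, by the coarea formula. The body $\Pi^*f$ is defined by $\rho_{\Pi^*f}(u)^{-1}=\frac12|D_uf|(\mathbb R^n)$, where $D_uf$ is the distributional derivative in direction $u$.

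The quotient $(f(\cdot+ru)-f)/r$ is an average of translates of $D_uf$, and it converges to $D_uf$ in distributions as $r\to0$. By lower semicontinuity, its $L^1$ norm tends to $|D_uf|(\mathbb R^n)$. Since $\|f\|_1-g_f(ru)=\frac12\|f(\cdot+ru)-f\|_1$, we get
$$G'(0^+)=-\frac1{\|f\|_1\,\rho_{\Pi^*f}(u)}.\tag{6}$$

### 4.2. The inclusions

This is the classical single-crossing argument (see [15]), which is also the method of [1]. The radial functions at $u$ of the bodies in Theorem 3 are
$$d=1/\|u\|,\qquad\lambda_\gamma=c_\gamma\,\rho_{R_\gamma f}(u),\qquad e=m\|f\|_1\,\rho_{\Pi^*f}(u).$$
Let $G_\lambda(r)=(1-r/\lambda)_+^m$. The function $\min\{f(x),f(x+ru)\}$ is $s$-concave in $(x,r)$. By Borell–Brascamp–Lieb, $G^{1/m}$ is concave on $[0,d]$. It equals $1$ at $0$ and vanishes on $[d,\infty)$. Comparing it with its chord, and with its tangent at $0$ given by (6), yields
$$G_d\le G\le G_e.\tag{7}$$

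Let $T_\lambda$ have tail $G_\lambda$. Its $\gamma$-mean is $\lambda/c_\gamma$. For the increasing function $\Psi(x)=\int_1^xr^{\gamma-1}dr$, Fubini's theorem gives
$$\mathbb E\Psi(T)-\mathbb E\Psi(T_\lambda)=\int_0^\infty r^{\gamma-1}(G-G_\lambda)\,dr.$$
All terms are finite for $\gamma>-1$, because both tails are $1-O(r)$ and have compact support. Hence
$$\lambda_\gamma-\lambda\quad\text{has the sign of}\quad\int_0^\infty r^{\gamma-1}(G-G_\lambda)\,dr.\tag{8}$$

If $G=G_\lambda$ for some $\lambda$, then $d=\lambda_\beta=\lambda_\alpha=e=\lambda$.

Suppose that $G$ is not of this form. Then (7) and (8) give $d<\lambda_\gamma<e$ for all $\gamma$. Take $\lambda=\lambda_\alpha$, so that $\int_0^\infty r^{\alpha-1}(G-G_\lambda)\,dr=0$. On $[0,d]$, the difference $G-G_\lambda$ has the sign of the concave function $G^{1/m}-(1-r/\lambda)$, which vanishes at $0$. Beyond $d$ the difference is non-positive. So there is $r_0>0$ such that $G-G_\lambda$ is non-negative before $r_0$ and non-positive after $r_0$. Then
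$$\int_0^\infty r^{\beta-1}(G-G_\lambda)\,dr=\int_0^\infty r^{\alpha-1}\big(r^{\beta-\alpha}-r_0^{\beta-\alpha}\big)(G-G_\lambda)\,dr<0 .$$
By (8), $d<\lambda_\beta<\lambda_\alpha<e$.

This proves the inclusions. It also shows that equality in one of them, or in all of them, is equivalent to $G=G_d$ for every $u$. In other words, it is equivalent to
$$g_f(z)=\|f\|_1\,(1-\|z\|)_+^m\qquad\text{for all }z.\tag{9}$$

### 4.3. The solutions of (9)

Normalize so that $\max f=f(x_0)=1$. For $0\le t\le 1$, put
$$K_t=\{x\in K:f(x)^s\ge t\},\qquad C=\{(x,t):0\le t\le1,\ x\in K_t\}.$$
Then $C$ is a convex body in $\mathbb R^{n+1}$. We identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}$. The measure $d\mu=dx\,d(t^{1/s})$ on the upper half-space has positive density and is homogeneous of degree $m$. It is invariant under translations by $z\in\mathbb R^n$, and $\mu(C\cap(C+z))=g_f(z)$.

Assume (9). Let $a,b\in K$ with $\|a-b\|=1$, and let $0<r<1$. We claim that
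$$(C-ra)\cap(C-rb)=(1-r)C.\tag{10}$$
The right side is contained in the left by convexity, as in Chakerian's proof of the Rogers–Shephard inequality [5]. By (9), both sides have $\mu$-measure $(1-r)^m\|f\|_1$. They are nested convex bodies of equal measure, so they coincide.

Now let $v,w\in K_t$ with $r:=\|v-w\|\in(0,1)$. Write $v-w=r(a-b)$ with $a,b\in K$. The point $(v-ra,t)=(w-rb,t)$ lies in the left side of (10). Hence
$$t\le1-r,\qquad v=(1-r)y+ra,\qquad w=(1-r)y+rb\quad\text{for some }y\in K.\tag{11}$$

*The body $C$ is a cone over $K$.* Let $0<t<1$. By (11), no two points of $K_t$ have distance in $(1-t,1)$. Since $K_t$ is convex, its diameter is at most $1-t$. That is, $K_t-K_t\subset(1-t)(K-K)$. On the other hand, concavity gives $K_t\supset tx_0+(1-t)K$. These two nested convex bodies therefore have the same width in every direction, so
$$K_t=tx_0+(1-t)K\qquad(0<t<1).\tag{12}$$
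This says exactly that $f(x)^s=(1-\|x-x_0\|_{K-x_0})_+$.

*The base $K$ is a simplex.* Distinct extreme points $v,w$ of $K$ satisfy $\|v-w\|=1$, since otherwise (11) with $t=0$ would give $v=y=w$. By compactness there are finitely many extreme points, so $K$ is a polytope.

Suppose that a facet misses two vertices $a\ne b$, and let $y$ be in its relative interior. Then $(y+a)/2$ and $(y+b)/2$ are interior to $K$. So $y/2$ is interior to $(K-a/2)\cap(K-b/2)$, which equals $K/2$ by (10). This contradicts $y\in\partial K$.

Thus each facet misses exactly one vertex. Every vertex is missed by some facet, and so lies outside the affine hull of the other vertices. Hence $K$ is a simplex, and $f$ has the asserted form.

*The converse.* Let $K$ be a simplex and assume (12). Let $\ell_0,\dots,\ell_n$ be the barycentric coordinates of $K$, and let $\ell_i'$ be their linear parts. Then
$$K\cap(K+z)=\{x:\ell_i(x)\ge\ell_i'(z)_+\text{ for all }i\}.$$
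This set is non-empty exactly when $\sum_i\ell_i'(z)_+\le1$, so $\sum_i\ell_i'(z)_+=\|z\|$. When non-empty, it is a translate of $(1-\|z\|)K$. By (12), it follows that
$$g_f(z)=\int_0^1g_{K_t}(z)\,d(t^{1/s})=|K|\int_0^1(1-t-\|z\|)_+^n\,d(t^{1/s})=(1-\|z\|)_+^m\,g_f(0),$$
where the last step rescales $t$. This is (9), and Theorem 3 is proved. ∎
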